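# A short proof of the lax functoriality of Hochschild cochain complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Wang proved that the Hochschild cochain complex extends to a lax functor from the bicategory of dg categories and dg bimodules to a bicategory of spans of $B_\infty$-algebras. We give a short proof of their theorem, with the same bicategories and the same lax functor. Upper triangular matrix dg categories are treated as simplices, on which Hochschild cochains are functorial for all faces and degeneracies. One acyclicity lemma then attaches a 2-cell to every derived product of bimodules. The axioms of a lax functor follow from one identity for tetrahedra and one for degenerate triangles.

**Contents.** 1. Introduction. 2. Hochschild cochain complexes of triangular dg categories. 3. The source and target bicategories. 4. Lax functoriality.

## 1. Introduction

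We work over a field $k$, and all dg categories are small. A homomorphism of algebras need not induce a map between their centers, nor between their Hochschild cochain complexes. For centers, Davydov, Kong and Runkel found a substitute for functoriality, namely a lax functor with values in cospans of algebras (Ref. [5]). For cochains, Keller showed that the $B_\infty$-algebra $C(\mathcal A)$ of a dg category $\mathcal A$ is contravariant for fully faithful dg functors. He also associated to a dg $\mathcal A$-$\mathcal B$-bimodule $X$ an upper triangular matrix dg category $\mathcal T_X$, and hence a span
$$C(\mathcal A)\longleftarrow C(\mathcal T_X)\longrightarrow C(\mathcal B)$$
(Ref. [10, 4.3 and 4.5]). In 2025, Han and Wang proved that these spans, for $X$ cofibrant, form a lax functor
$$\mathrm{dg}\mathcal{CAT}\xrightarrow{\ \simeq\ }\mathrm{dgCAT}_{\rm c,h}\xrightarrow{\ \mathscr C\ }B_\infty\text{-span}^2$$
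(Ref. [8, Theorems 4.1 and 4.4]). Their proof treats vertical composition, naturality, associativity and unity by separate diagram chases, involving matrix categories of size up to $6\times6$. It also needs three appendices of computations with cup products and braces, and a direct check of the bicategory axioms for the target. We know of no other proof.

In this paper, we prove both theorems (Theorems 4.4 and 4.5) by a different route. We first attach a 2-cell $\gamma(m)$ to *every* map $m:X\otimes_{\mathcal B}Y\to Z$ that exhibits $Z$ as the derived tensor product. The action on quasi-isomorphisms is the case where $Y$ is an identity bimodule, and the composition constraint is the case where $m$ is an identity map. Vertical composition, naturality and associativity thereby become instances of a single identity (Lemma 4.1). The computations with braces disappear, since the maps concerned are simplicial degeneracies (Lemma 2.1).

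Several ingredients come from earlier work. The triangular categories are Keller's. Lemma 2.1 is a dg version of a special case of Lowen's functoriality for map-graded categories (Ref. [12, Section 4]). The case $m=1$ of Lemma 2.2(1) is due to Han and Wang, who proved it by derived adjunctions. Describing lax functors by triangles and tetrahedra is the idea of the nerve of a bicategory (Ref. [6, 4]), and composing bimodules through categories over $[n]$ is likewise well known (Ref. [1]). Proposition 3.1 is a calculus of fractions in the style of Brown [3]. We use no result of [8], and we prove what we need from the ideas just listed. We take for granted only the brace structure on Hochschild cochains, the basic properties of bar resolutions and cofibrant dg modules (Ref. [11]), and elementary facts on bicategories (Ref. [2, 9]).

Section 2 contains the two lemmas on cochains. Section 3 describes the bicategories. In Section 4 we construct the lax functor and check that it equals the one in [8].

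## 2. Hochschild cochain complexes of triangular dg categories

In this section, we establish the two properties of Hochschild cochains on which the proof rests.

### 2.1. Cochains and products

**$B_\infty$-algebras.** We regard $B_\infty$-algebras as algebras over the $B_\infty$-operad, so morphisms are strict and pullbacks are computed on underlying complexes. A *fibration* is a surjective morphism, and an *acyclic fibration* is a surjective quasi-isomorphism. Both classes are stable under composition and base change, since base change preserves surjectivity and kernels.

**Hochschild cochain complex.** For a dg category $\mathcal T$, let
$$C(\mathcal T)=\prod_{r\ge0}\ \prod_{t_0,\dots,t_r}\mathcal Hom_k\big(s\mathcal T(t_1,t_0)\otimes\cdots\otimes s\mathcal T(t_r,t_{r-1}),\ \mathcal T(t_r,t_0)\big),$$
where $s$ is the shift. Thus a cochain has one component for each *string* $(t_0,\dots,t_r)$ of objects. On a word $sa_{1,r}=sa_1\otimes\cdots\otimes sa_r$, the differential is
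$$\begin{aligned}(\delta\phi)(sa_{1,r})={}&d\phi(sa_{1,r})-(-1)^{|\phi|}\phi(\partial\, sa_{1,r})\\&-(-1)^{|\phi||sa_1|}a_1\phi(sa_{2,r})+(-1)^{|\phi|+|sa_{1,r-1}|}\phi(sa_{1,r-1})a_r .\end{aligned}\tag{2.1}$$
Here $\partial$ is the bar differential, which differentiates one letter or multiplies two adjacent letters. We call the last two terms the *outer terms*; they are absent for $r=0$.

The cup product $\phi\cup\psi$ multiplies the values of $\phi$ and $\psi$ on the two halves of a word, summed over all cuts. The brace $\phi\{\psi_1,\dots,\psi_l\}$ inserts the $s\psi_i$, in order, among the arguments of $\phi$ in all possible ways. Both follow the Koszul sign rule. These operations and $\delta$ make $C(\mathcal T)$ a $B_\infty$-algebra (Ref. [7, 5.2], [10]).

**Exact products.** Let $X$, $Y$, $Z$ be dg bimodules over $\mathcal A$-$\mathcal B$, $\mathcal B$-$\mathcal C$ and $\mathcal A$-$\mathcal C$. The bar complex $\mathrm{Bar}(X,Y)=\bigoplus_{r\ge 0}X\otimes(s\mathcal B)^{\otimes r}\otimes Y$ computes $X\otimes^{\mathbf L}_{\mathcal B}Y$. A *product* is a bimodule morphism $m:X\otimes_{\mathcal B}Y\to Z$. We call it *exact* if the composite
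$$\mathrm{Bar}(X,Y)\to X\otimes_{\mathcal B}Y\xrightarrow{m}Z$$
is a quasi-isomorphism. Write $I_{\mathcal A}$, or just $I$, for the identity bimodule. By the standard properties of the bar complex, the following products are exact:

- the actions $\lambda:I_{\mathcal A}\otimes_{\mathcal A}X\to X$ and $\rho:X\otimes_{\mathcal B}I_{\mathcal B}\to X$;
- the identity of $X\otimes_{\mathcal B}Y$, if $X$ is cofibrant;
- $gm(f\otimes h)$, if $m$ is exact and $f,g,h$ are quasi-isomorphisms.

### 2.2. Simplices

**Triangular dg categories.** An *$n$-simplex* is a dg category $\mathcal T$ whose objects are partitioned into *levels* $0,\dots,n$, such that $\mathcal T(t',t)=0$ whenever $t'$ has smaller level than $t$. Equivalently, it consists of dg categories $\mathcal A_i$, dg $\mathcal A_i$-$\mathcal A_j$-bimodules $X_{ij}$ for $i<j$, and products
$$m_{ijl}:X_{ij}\otimes_{\mathcal A_j}X_{jl}\to X_{il}\qquad(i<j<l)$$
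that are associative. We display it as an upper triangular matrix.

A 1-simplex is Keller's category $\mathcal T_X=\left(\begin{smallmatrix}\mathcal A&X\\&\mathcal B\end{smallmatrix}\right)$, and we put
$$E(X):=C(\mathcal T_X).$$
A 2-simplex is a single product. A 3-simplex consists of four products satisfying $m_{023}(m_{012}\otimes1)=m_{013}(1\otimes m_{123})$.

Call a string *monotone* if its levels are nondecreasing. Any other string has a zero tensor factor among its inputs. So a cochain on a simplex is a family of components indexed by the monotone strings.

**Faces and degeneracies.** Let $\sigma:[n']\to[n]$ be a nondecreasing map. The $n'$-simplex $\sigma^*\mathcal T$ has as objects of level $i$ the pairs $(i,t)$ with $t\in\mathcal A_{\sigma(i)}$. For $i\le j$, its complex of morphisms from $(j,t')$ to $(i,t)$ is $\mathcal T(t',t)$. Composition is that of $\mathcal T$.

**Lemma 2.1.** *Define $\sigma^*:C(\mathcal T)\to C(\sigma^*\mathcal T)$ by letting the component of $\sigma^*\phi$ at a monotone string $((i_0,t_0),\dots,(i_r,t_r))$ be the component of $\phi$ at $(t_0,\dots,t_r)$. Then $\sigma^*$ is a morphism of $B_\infty$-algebras, and $(\sigma\tau)^*=\tau^*\sigma^*$.*

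*Proof.* Consider the formula for the differential, a cup product or a brace at a string $(x_0,\dots,x_r)$. It involves only the complexes of morphisms from $x_q$ to $x_p$ for $p\le q$, their compositions, and components of cochains at strings $(x_{p_0},\dots,x_{p_l})$ with $p_0\le\dots\le p_l$. For a monotone string of $\sigma^*\mathcal T$, all these strings are monotone, and the complexes and compositions are those of $\mathcal T$. So the formulas in $\sigma^*\mathcal T$ and in $\mathcal T$ agree term by term. The last assertion is clear from the definition. ∎

For a nonempty subset $J\subseteq[n]$, we get the face $\mathcal T_J$ and a restriction $\pi_J:C(\mathcal T)\to C(\mathcal T_J)$. It forgets some components, so it is surjective. The map $[1]\to[0]$ gives a degeneracy
$$\theta=\theta_{\mathcal A}:C(\mathcal A)\to E(I_{\mathcal A}),\qquad \pi_0\theta=\pi_1\theta=1 .$$

**Lemma 2.2.** *Let $\mathcal T$ be the 2-simplex of a product $m:X\otimes_{\mathcal B}Y\to Z$, with levels $\mathcal A,\mathcal B,\mathcal C$.*

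(1) *If $m$ is exact, then $(\pi_{01},\pi_{12}):C(\mathcal T)\to E(X)\times_{C(\mathcal B)}E(Y)$ is an acyclic fibration.*

(2) *If the adjoint map $X\to\operatorname{RHom}_{\mathcal C}(Y,Z)$ is a quasi-isomorphism, then $(\pi_{02},\pi_{12}):C(\mathcal T)\to E(Z)\times_{C(\mathcal C)}E(Y)$ is an acyclic fibration. This applies when $Y=I_{\mathcal B}$ and $m=f\rho$ for a quasi-isomorphism $f:X\to Z$.*

*Proof.* Both maps forget components, so they are surjective. Let $K$ be the kernel. In each case we shall decompose $K=\prod_{p\ge0}K_p$ by a *weight* $p$, in such a way that $\delta=\delta_0+\delta_1$, where $\delta_i$ raises the weight by $i$ and each $(K_p,\delta_0)$ is acyclic.

This suffices. If a cocycle $\phi$ starts in weight $p$, its leading part is $\delta_0\psi_p$ for some $\psi_p\in K_p$, and $\phi-\delta\psi_p$ starts in higher weight. Iterating gives $\phi=\delta(\sum_p\psi_p)$.

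Below, $w_0,w_1,w_2$ denote possibly empty words of morphisms in $\mathcal A,\mathcal B,\mathcal C$.

(1) Here $K$ consists of the cochains supported on strings that meet levels $0$ and $2$. Their inputs have the form
$$w_0\otimes v\otimes w_2,\qquad v=sz\quad\text{or}\quad v=sx\otimes w_1\otimes sy .$$
The words $v$, with the differential $\partial$, span a shift $N$ of the cone of $\mathrm{Bar}(X,Y)\to Z$. So $N$ is acyclic.

Let the weight be the total length of $w_0$ and $w_2$. In (2.1), a multiplication involving a letter of $w_0$ or $w_2$ raises the weight by one. An outer term that removes a letter of $v$ evaluates $\phi$ on a string missing level $0$ or level $2$, so it vanishes. Hence $\delta_0$ consists of the internal differentials and the multiplications inside $v$. Therefore $(K_p,\delta_0)$ is a product of complexes
$$\mathcal Hom_k\big(L\otimes N(C,A)\otimes L',\ Z(C',A')\big),$$
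where $L$ and $L'$ are tensor products of shifted morphism complexes. These are acyclic because $k$ is a field.

(2) Now $K$ consists of the cochains supported on strings that meet levels $0$ and $1$. Their inputs have the form
$$(w_0\otimes sx\otimes w_1)\otimes v .$$
Either $v$ is empty and the output lies in $X$, or $v=sy\otimes w_2$ and the output lies in $Z$.

Let the weight be the total length of $w_0$ and $w_1$. A multiplication involving a letter of $w_0$ or $w_1$ raises the weight by one. A term of (2.1) that multiplies $x$ with $y$, or with the output, evaluates $\phi$ on a string missing level $0$ or level $1$, so it vanishes. Hence $\delta_0$ consists of the internal differentials, the multiplications inside $v$, and the outer term that removes the last letter of $v$. Therefore $(K_p,\delta_0)$ is a product of complexes $\mathcal Hom_k(L,M)$, where
$$M=X(B,A)\ \oplus\ \prod_{r\ge0}\mathcal Hom_k\big(sY(-,B)\otimes(s\mathcal C)^{\otimes r},\ Z(-,A)\big).$$
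This is a shift of the cone of $X(B,A)\to\operatorname{RHom}_{\mathcal C}(Y(-,B),Z(-,A))$, computed with the bar resolution. So $M$ and $\mathcal Hom_k(L,M)$ are acyclic.

Finally, for $Y=I_{\mathcal B}$ and $m=f\rho$, the adjoint map is $f$ followed by the canonical quasi-isomorphism $Z\to\operatorname{RHom}_{\mathcal B}(I_{\mathcal B},Z)$. ∎

## 3. The source and target bicategories

In this section, we recall the bicategories of [8] and identify the target as a localization. Horizontal composites are written in diagrammatic order.

### 3.1. Bicategories of dg categories

**Bicategory $\mathrm{dgCAT}_{\rm c,h}$.** Its objects are dg categories, its 1-cells are cofibrant bimodules, and its 2-cells are homotopy classes of quasi-isomorphisms. Composition is the tensor product, with the usual associator $\alpha:X\otimes(Y\otimes Z)\to(X\otimes Y)\otimes Z$. The unit at $\mathcal A$ is a cofibrant resolution $\varepsilon_{\mathcal A}:\mathbf pI_{\mathcal A}\to I_{\mathcal A}$. The unitors are $l_X=\rho(1\otimes\varepsilon)$ and $r_X=\lambda(\varepsilon\otimes1)$.

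**Bicategory $\mathrm{dg}\mathcal{CAT}$.** It has the same objects. Its 1-cells are all bimodules, and its 2-cells are the isomorphisms in the derived categories $\mathcal D(\mathcal A^{\rm op}\otimes\mathcal B)$. Composition is $\otimes^{\mathbf L}$, and the units are the $I_{\mathcal A}$.

Cofibrant resolution $\mathbf p$ is an equivalence from $\mathcal D(\mathcal A^{\rm op}\otimes\mathcal B)$ to the homotopy category of cofibrant bimodules (Ref. [11, 3.2]). The derived tensor product, with its associator and unitors, is by construction the tensor product transported along these equivalences. So $\mathbf p$ is a pseudofunctor
$$\mathscr P:\mathrm{dg}\mathcal{CAT}\to\mathrm{dgCAT}_{\rm c,h}.$$
Here $\mathscr P^0=1$, and $\mathscr P^2_{Y,X}:\mathbf pX\otimes_{\mathcal B}\mathbf pY\to\mathbf p(X\otimes^{\mathbf L}_{\mathcal B}Y)$ lifts the canonical isomorphism. Read in the derived category, the pseudofunctor axioms are the definitions of the derived associator and unitors.

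### 3.2. The bicategory of $B_\infty$-algebras

**Spans.** For $B_\infty$-algebras $R$ and $S$, let $\mathsf{Sp}(R,S)$ be the category of spans $R\leftarrow U\to S$ whose legs are fibrations. Its morphisms are the maps $U\to U'$ commuting with the legs. With the composition $U\odot V:=U\times_SV$, these categories form a sub-bicategory of Bénabou's bicategory of spans (Ref. [2]). We suppress its canonical associators and unitors.

**Bicategory $B_\infty\text{-span}^2$.** It has the same objects and 1-cells as $\mathsf{Sp}$. A 2-cell $U\to V$ is a class $[w,g]$ of *fractions*
$$U\xleftarrow{\ w\ }P\xrightarrow{\ g\ }V$$
in $\mathsf{Sp}(R,S)$, with $w$ an acyclic fibration. The equivalence relation is generated by $(w't,g't)\sim(w',g')$, whenever both are fractions. Vertical composition is by pullback, and horizontal composition is $[w,g]\odot[w',g']=[w\odot w',g\odot g']$. The associators and unitors are those of $\mathsf{Sp}$.

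**Proposition 3.1.** *These data form a bicategory. Its Hom categories are the localizations of the $\mathsf{Sp}(R,S)$ at the acyclic fibrations, and $[w,g]=gw^{-1}$.*

*Proof.* Acyclic fibrations are stable under composition and base change. Pullback is functorial, and it is associative and unital up to canonical isomorphism. So classes of fractions form a category, $g\mapsto[1,g]$ is a functor, and $[w,g]=[1,g]\circ[w,1]$.

For an acyclic fibration $w:P\to U$, the two composites of $[1,w]$ and $[w,1]$ are $[w,w]$ and the class of $P\leftarrow P\times_UP\to P$. They are equivalent to identities by means of $w$ and the diagonal, respectively. Thus $w$ becomes invertible and $[w,g]=gw^{-1}$.

A functor $G$ that inverts acyclic fibrations extends uniquely by $[w,g]\mapsto G(g)G(w)^{-1}$. Indeed, this expression is unchanged by the generating relation, and it respects composition because pullback squares commute. This identifies the Hom categories.

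The maps $w\odot1$ and $1\odot w$ are base changes of $w$, so $\odot$ descends to the localizations. The associators and unitors are natural for morphisms of spans, hence also for their inverses. They satisfy the pentagon and unit axioms because they do so in $\mathsf{Sp}$. ∎

**Remark 3.2.** A pullback of strict morphisms remains a pullback if non-strict $B_\infty$-morphisms are admitted, since one can pair their components. So that convention would not affect the constructions or identities below.

## 4. Lax functoriality

In this section, equalities of 2-cells are taken in $B_\infty\text{-span}^2$. For an $n$-simplex $\mathcal T$, we view $C(\mathcal T)$ as a span with legs $\pi_0$ and $\pi_n$. In particular $E(X)$ is a 1-cell from $C(\mathcal A)$ to $C(\mathcal B)$, and $\theta_{\mathcal A}$ is a 2-cell from the identity span to $E(I_{\mathcal A})$.

### 4.1. The 2-cell of an exact product

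Let $m:X\otimes_{\mathcal B}Y\to Z$ be exact, with 2-simplex $\mathcal T$. By Lemma 2.2(1), we have a 2-cell
$$\gamma(m):=\Big[\,E(X)\odot E(Y)\xleftarrow{(\pi_{01},\pi_{12})}C(\mathcal T)\xrightarrow{\ \pi_{02}\ }E(Z)\,\Big].$$
It is characterized by
$$\gamma(m)\circ(\pi_{01},\pi_{12})=\pi_{02}.\tag{4.1}$$

**Lemma 4.1.** (1) *For every bimodule $X$, we have $\gamma(\rho)(1\odot\theta)=1_{E(X)}=\gamma(\lambda)(\theta\odot1)$.*

(2) *If the four products of a 3-simplex $\mathcal T$ are exact, then*
$$\gamma(m_{023})\big(\gamma(m_{012})\odot1\big)=\gamma(m_{013})\big(1\odot\gamma(m_{123})\big).$$

*Proof.* (1) The 2-simplex of $\rho$ is $\sigma^*\mathcal T_X$, where $\sigma:[2]\to[1]$ has values $0,1,1$. By Lemma 2.1, $(\pi_{01},\pi_{12})\sigma^*=1\odot\theta$ and $\pi_{02}\sigma^*=1$. Now compose (4.1) with $\sigma^*$. For $\lambda$, use the map with values $0,0,1$.

(2) Put $E_{ij}=E(X_{ij})$, and factor $e=(\pi_{01},\pi_{12},\pi_{23})$ as
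$$C(\mathcal T)\longrightarrow C(\mathcal T_{012})\odot E_{23}\longrightarrow E_{01}\odot E_{12}\odot E_{23}.$$
The second arrow is an acyclic fibration by Lemma 2.2(1). For the first, merge levels $0$ and $1$. This makes $\mathcal T$ the 2-simplex of the product
$$\begin{pmatrix}X_{02}\\X_{12}\end{pmatrix}\otimes_{\mathcal A_2}X_{23}\longrightarrow\begin{pmatrix}X_{03}\\X_{13}\end{pmatrix},$$
which is exact because $m_{023}$ and $m_{123}$ are. So the same lemma applies, and $e$ is invertible.

By (4.1) for the faces $012$ and $023$,
$$\gamma(m_{023})(\gamma(m_{012})\odot1)\,e=\gamma(m_{023})(\pi_{02},\pi_{23})=\pi_{03}.$$
By (4.1) for the faces $123$ and $013$,
$$\gamma(m_{013})(1\odot\gamma(m_{123}))\,e=\gamma(m_{013})(\pi_{01},\pi_{13})=\pi_{03}.$$
Cancel $e$. ∎

**The 2-cell of a quasi-isomorphism.** For a quasi-isomorphism $f:X\to X'$ of arbitrary bimodules, put
$$E(f):=\gamma(f\rho)(1\odot\theta):E(X)\to E(X').$$

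**Lemma 4.2.** *We have $E(1)=1$ and $E(gf)=E(g)E(f)$. For an exact product $m$ and quasi-isomorphisms $f,g,h$ composable with it as shown,*
$$\gamma\big(gm(f\otimes h)\big)=E(g)\,\gamma(m)\,\big(E(f)\odot E(h)\big).\tag{4.2}$$

*Proof.* Lemma 4.1(1) gives $E(1)=1$. We apply Lemma 4.1(2) to two 3-simplices:
$$\begin{pmatrix}\mathcal A&X&Z&Z'\\&\mathcal B&Y&Y'\\&&\mathcal C&I\\&&&\mathcal C\end{pmatrix},\qquad\qquad\begin{pmatrix}\mathcal A&X&X'&Z\\&\mathcal B&I&Y\\&&\mathcal B&Y\\&&&\mathcal C\end{pmatrix}.$$

For the first, let $m$ and $m'$ be exact products with $gm=m'(1\otimes h)$. Take $(m_{012},m_{023},m_{123},m_{013})=(m,g\rho,h\rho,m')$. Composing the resulting identity with $1\odot1\odot\theta$ gives
$$E(g)\gamma(m)=\gamma(m')(1\odot E(h)).$$
The cases $h=1$ and $g=1$ read
$$E(g)\gamma(m)=\gamma(gm),\qquad\gamma(m'(1\otimes h))=\gamma(m')(1\odot E(h)).$$

For the second, take $(m_{012},m_{023},m_{123},m_{013})=(f\rho,m,\lambda,m(f\otimes1))$. Composing with $1\odot\theta\odot1$ and using Lemma 4.1(1) gives
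$$\gamma(m)(E(f)\odot1)=\gamma(m(f\otimes1)).$$

These three formulas yield (4.2). Finally,
$$E(g)E(f)=E(g)\gamma(f\rho)(1\odot\theta)=\gamma(gf\rho)(1\odot\theta)=E(gf).\qquad ∎$$

**Lemma 4.3.** *The 2-cell $E(f)$ is invertible and depends only on the homotopy class of $f$.*

*Proof.* Let $\mathcal T$ be the 2-simplex of $f\rho$, and put
$$P(f)=\{\phi\in C(\mathcal T)\mid\pi_{12}\phi\in\operatorname{im}\theta\}.$$
For $\phi\in P(f)$ we have $\pi_{12}\phi=\theta\pi_1\phi=\theta\pi_2\phi$. Hence $\pi_{01}:P(f)\to E(X)$ and $\pi_{02}:P(f)\to E(X')$ are base changes of the two maps of Lemma 2.2, along $\psi\mapsto(\psi,\theta\pi_1\psi)$. So both are acyclic fibrations. On $P(f)$ we have $(1\odot\theta)\pi_{01}=(\pi_{01},\pi_{12})$, and (4.1) gives
$$E(f)=\pi_{02}\,\pi_{01}^{-1}.\tag{4.3}$$
Thus $E(f)$ is invertible.

Let $i_0,i_1:X\to\operatorname{Cyl}X$ and $q:\operatorname{Cyl}X\to X$ be the structure maps of the usual cylinder. They are quasi-isomorphisms, and $qi_0=qi_1=1$. Since $E(q)$ is invertible, $E(i_0)=E(i_1)$. Two homotopic quasi-isomorphisms have the form $Hi_0$ and $Hi_1$ for a quasi-isomorphism $H:\operatorname{Cyl}X\to X'$, so they have the same image under $E$. ∎

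### 4.2. The main lax functors

**Theorem 4.4.** *The following data define a lax functor $\mathscr C:\mathrm{dgCAT}_{\rm c,h}\to B_\infty\text{-span}^2$.*

(1) *On objects, $\mathscr C(\mathcal A)=C(\mathcal A)$.*

(2) *On 1-cells, $\mathscr C(X)=\big(C(\mathcal A)\leftarrow C(\mathcal T_X)\to C(\mathcal B)\big)$. On 2-cells, $\mathscr C([f])=E(f)$.*

(3) *The composition constraint is $\mathscr C^2_{Y,X}=\gamma(1_{X\otimes_{\mathcal B}Y}):E(X)\odot E(Y)\to E(X\otimes_{\mathcal B}Y)$.*

(4) *The unit constraint is $\mathscr C^0_{\mathcal A}=E(\varepsilon_{\mathcal A})^{-1}\theta_{\mathcal A}$.*

*Proof.* (1) *Functors on Hom categories.* These are well defined by Lemmas 4.2 and 4.3.

(2) *Naturality of $\mathscr C^2$.* Let $f:X\to X'$ and $h:Y\to Y'$ be quasi-isomorphisms of cofibrant bimodules. Then $f\otimes h$ is a quasi-isomorphism, and (4.2) gives
$$E(f\otimes h)\,\mathscr C^2_{Y,X}=\gamma(f\otimes h)=\mathscr C^2_{Y',X'}\,(E(f)\odot E(h)).$$

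(3) *Lax associativity.* For composable cofibrant bimodules $X,Y,Z$, take the 3-simplex
$$\begin{pmatrix}\mathcal A&X&X\otimes Y&(X\otimes Y)\otimes Z\\&\mathcal B&Y&Y\otimes Z\\&&\mathcal C&Z\\&&&\mathcal D\end{pmatrix}$$
in which $m_{013}=\alpha$ and the other products are identities. Lemma 4.1(2) and (4.2) give
$$\mathscr C^2_{Z,X\otimes Y}(\mathscr C^2_{Y,X}\odot1)=\gamma(\alpha)(1\odot\mathscr C^2_{Z,Y})=E(\alpha)\,\mathscr C^2_{Y\otimes Z,X}(1\odot\mathscr C^2_{Z,Y}).$$

(4) *Lax unity.* By (4.2) and Lemma 4.1(1),
$$E(l_X)\,\mathscr C^2_{\mathbf pI,X}(1\odot\mathscr C^0)=\gamma(\rho(1\otimes\varepsilon))(1\odot E(\varepsilon)^{-1}\theta)=\gamma(\rho)(1\odot\theta)=1,$$
$$E(r_X)\,\mathscr C^2_{X,\mathbf pI}(\mathscr C^0\odot1)=\gamma(\lambda(\varepsilon\otimes1))(E(\varepsilon)^{-1}\theta\odot1)=\gamma(\lambda)(\theta\odot1)=1.\qquad ∎$$

**Theorem 4.5.** *There is a lax functor $\mathrm{dg}\mathcal{CAT}\to B_\infty\text{-span}^2$ that sends a dg category $\mathcal A$ to $C(\mathcal A)$, a bimodule $X$ to the span $C(\mathcal A)\leftarrow C(\mathcal T_{\mathbf pX})\to C(\mathcal B)$, and a 2-cell $f$ to $E(\mathbf pf)$. Its constraints are $E(\mathscr P^2_{Y,X})\,\gamma(1_{\mathbf pX\otimes\mathbf pY})$ and $E(\varepsilon_{\mathcal A})^{-1}\theta_{\mathcal A}$.*

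*Proof.* Take the composite $\mathscr C\mathscr P$. A composite of lax functors is a lax functor (Ref. [9, Section 4.1]), and its constraints are the stated ones. ∎

### 4.3. Comparison with the formulas of Han and Wang

The existence proof is complete. We now check that the lax functors are exactly those of [8].

The values on objects and 1-cells, the map $\theta_{\mathcal A}$, and the fraction defining $\mathscr C^2$ in Theorem 4.4 are the same as in [8]. For a quasi-isomorphism $f:X\to X'$, Han and Wang use the 3-simplex
$$\mathcal Q=\begin{pmatrix}\mathcal A&X&I_{\mathcal A}&X'\\&\mathcal B&0&I_{\mathcal B}\\&&\mathcal A&X'\\&&&\mathcal B\end{pmatrix},\qquad m_{013}=f\rho,\quad m_{023}=\lambda .$$
Their pullback $\hat C(\mathcal T_f)$ is the subalgebra of those $\phi\in C(\mathcal Q)$ with $\pi_{02}\phi\in\operatorname{im}\theta_{\mathcal A}$ and $\pi_{13}\phi\in\operatorname{im}\theta_{\mathcal B}$. They send $f$ to the fraction
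$$E(X)\xleftarrow{\ \pi_{01}\ }\hat C(\mathcal T_f)\xrightarrow{\ \pi_{23}\ }E(X').\tag{4.4}$$
Their unit constraint is $\theta_{\mathcal A}$ followed by the reverse of this fraction for $f=\varepsilon_{\mathcal A}$. Their lax functor on $\mathrm{dg}\mathcal{CAT}$ is again the composite with $\mathscr P$. So the following statement identifies all the remaining data.

**Proposition 4.6.** *Both legs of (4.4) are acyclic fibrations, and the class of (4.4) is $E(f)$.*

*Proof.* Since $X_{12}=0$, a string meeting both level $1$ and level $2$ carries no cochains. Hence $C(\mathcal Q)=C(\mathcal Q_{013})\times_{C(\mathcal Q_{03})}C(\mathcal Q_{023})$, and
$$\hat C(\mathcal T_f)=P(f)\times_{E(X')}P',\qquad P'=\{\phi\in C(\mathcal Q_{023})\mid\pi_{02}\phi\in\operatorname{im}\theta_{\mathcal A}\}.$$

The map $\pi_{23}:P'\to E(X')$ is a base change of the map of Lemma 2.2(1), so it is an acyclic fibration. As $\mathcal Q_{023}$ is a degeneracy of $\mathcal T_{X'}$, Lemma 2.1 provides a common section $E(X')\to P'$ of $\pi_{23}$ and $\pi_{03}$. Therefore $\pi_{03}:P'\to E(X')$ is also an acyclic fibration, and $\pi_{03}=\pi_{23}$ as 2-cells.

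Both maps $P(f)\to E(X)$ and $P(f)\to E(X')$ are acyclic fibrations by the proof of Lemma 4.3. By base change and composition, so are both legs of (4.4). The class of (4.4) is $\pi_{23}\pi_{01}^{-1}=\pi_{03}\pi_{01}^{-1}$, which equals $E(f)$ by (4.3). ∎

**Remark 4.7.** Step (1.1) in the proof of [8, Theorem 4.1] derives homotopy invariance from the assertion that two homotopic quasi-isomorphisms are coequalized by a quasi-isomorphism. That assertion can fail. Take $\mathcal A=\mathcal B=k$, and let $X$ have basis $u,z,du$, with $u,z$ in degree $0$ and $dz=0$. The automorphism that sends $u$ to $u+z$ and fixes $z$ and $du$ is homotopic to the identity, but any map coequalizing the two kills $z$. The conclusion of that step is nevertheless correct, by Lemma 4.3 and Proposition 4.6.

## References

[1] D. Ayala and J. Francis, *Fibrations of ∞-categories*, arXiv:1702.02681.

[2] J. Bénabou, *Introduction to bicategories*, Lecture Notes in Math. 47, Springer, 1967, 1–77.

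[3] K. S. Brown, *Abstract homotopy theory and generalized sheaf cohomology*, Trans. Amer. Math. Soc. 186 (1973), 419–458.

[4] M. Bullejos, E. Faro and V. Blanco, *A full and faithful nerve for 2-categories*, arXiv:math/0406615.

[5] A. Davydov, L. Kong and I. Runkel, *Field theories with defects and the centre functor*, Proc. Sympos. Pure Math. 83, Amer. Math. Soc., 2011.

[6] J. Duskin, *Simplicial matrices and the nerves of weak n-categories I: nerves of bicategories*, Theory Appl. Categ. 9 (2002), 198–308.

[7] E. Getzler and J. D. S. Jones, *Operads, homotopy algebra and iterated integrals for double loop spaces*, arXiv:hep-th/9403055.

[8] Y. Han and X. Wang, *Lax functoriality of Hochschild cochain complex*, arXiv:2509.14620.

[9] N. Johnson and D. Yau, *2-Dimensional Categories*, Oxford University Press, 2021.

[10] B. Keller, *Derived invariance of higher structures on the Hochschild complex*, preprint, 2003.

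[11] B. Keller, *On differential graded categories*, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 151–190.

[12] W. Lowen, *Hochschild cohomology with support*, arXiv:1304.7466.
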